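\documentclass[11pt]{article}
\usepackage[a4paper,margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textnormal{(\roman*)}}

\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\N}{\mathbb N}
\newcommand{\C}{\mathbb C}
\newcommand{\tA}{\mathrm A}
\newcommand{\tD}{\mathrm D}
\newcommand{\tE}{\mathrm E}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Spin}{\mathrm{Spin}}
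\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}

\title{Highest Weights Whose Characters Admit an Atomic Decomposition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An irreducible character of a simple Lie algebra expands integrally in the
multiplicity-free sums $\Theta_\mu$. Hindi and Sch\"utzer proved that the
coefficients are nonnegative for every highest weight $\lambda$ exactly
outside types $\tD$ and $\tE$. We ask which $\lambda$ have nonnegative
coefficients inside these types.

For the graded expansion, defined by Lusztig's $q$-multiplicities, we give the
complete answer. Each coset of the root lattice contains an explicit weight
$\tau_0$. Positivity holds if and only if $\lambda\not\ge\tau_0$ or, up to a
diagram automorphism, $\lambda$ is $k\omega_1$ or $k\omega_1+\omega_n$ in type
$\tD_n$, or is one of six sporadic weights.

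At $q=1$ each root system has only finitely many further weights with
nonnegative coefficients. In particular, only finitely many irreducible
characters of $\tE_6$, $\tE_7$ and $\tE_8$ admit an atomic decomposition. We
determine the further weights in type $\tD_4$, and show that linear conditions
cannot describe them uniformly in type $\tD_n$.
\end{abstract}

\section{Introduction}

One way to organize the weight multiplicities of an irreducible module is to
cut its character into layers in which every weight occurs once. Lascoux
found such a decomposition in type $\tA$, together with a graded refinement
\cite{Las,Shi}, and Lecouvey and Lenart formulated both for an arbitrary root
system \cite{LL}. The coefficients of the layers are always integers. The
difficulty lies in their signs.

Let $\mathfrak g$ be a complex simple Lie algebra with positive roots
$\Phi^+$, simple roots $\alpha_i$ and fundamental weights $\omega_i$
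($i\in I$, Bourbaki numbering), root lattice $Q$ and Weyl group $W$. We write
$\nu_i$ for the $i$-th Dynkin label of a weight $\nu$, $\le$ for the root
order, and $\hgt$ for the height. For dominant $\lambda$, let
$m(\nu,\lambda)$ be the multiplicity of $\nu$ in $V(\lambda)$, and let
$\Theta_\lambda$ be the sum of the $e^\nu$ with $m(\nu,\lambda)>0$. The
\emph{atomic numbers} are defined by
\[
 \ch V(\lambda)=\sum_{\mu}a(\mu,\lambda)\Theta_\mu .
\]
Lusztig's $q$-analogue of $m(\nu,\lambda)$ is \cite{Lus}
\[
 m_q(\nu,\lambda)=\sum_{w\in W}\sgn(w)\,p_q(w\cdot\lambda-\nu),
 \qquad
 \sum_\xi p_q(\xi)e^\xi=\prod_{\alpha\in\Phi^+}(1-qe^\alpha)^{-1},
\]
where $w\cdot\lambda=w(\lambda+\rho)-\rho$. The \emph{atomic polynomials}
$a_q(\mu,\lambda)$ are defined by
\begin{equation}\label{eq:def}
 m_q(\nu,\lambda)=\sum_{\nu\le\mu\le\lambda}q^{\hgt(\mu-\nu)}a_q(\mu,\lambda)
 \qquad(\nu,\mu\text{ dominant}),
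\end{equation}
and specialize to the atomic numbers at $q=1$. We call $\lambda$
\emph{atomic} if all $a(\mu,\lambda)\ge0$, and \emph{$q$-atomic} if all
$a_q(\mu,\lambda)\in\N[q]$. The second property implies the first.

The closest earlier result is due to Hindi and Sch\"utzer
\cite[Corollary~6.11]{HS}: all dominant weights are atomic if and only if the
Dynkin diagram is a path. In types $\tD$ and $\tE$ they construct infinite
families of negative atomic numbers supported on the $\tD_4$ subdiagram. The
first negative example was found by Lecouvey and Lenart
\cite[Example~2.6]{LL}, who also proved that a fixed partition is atomic in
type $\tD_n$ for large $n$ and observed that the failures seem mild. Graded
positivity is known in type $\tA$ \cite{Las,Shi,LL,PS} and in rank two
\cite{PT,MPRA}. Libedinsky, Patimo and Plaza ask for a range in which
positivity survives beyond type $\tA$ \cite{LPP}, and the characterization of
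the $q$-atomic weights is recorded as open in \cite{MPRA}.

We solve the last problem in types $\tD$ and $\tE$. Given $\lambda$, let
$\tau_0$ be the weight of the following table that lies in $\lambda+Q$.
\begin{equation}\label{eq:table}
\begin{array}{c|l}
 \tD_4&\omega_1+\omega_3+\omega_4+\varpi,\quad
        \varpi\in\{0,\omega_1,\omega_3,\omega_4\}\\
 \tD_n,\ n\ge5&\omega_2+\omega_{n-1}+\omega_n,\qquad
        \omega_1+\omega_{n-1}+\omega_n+\varpi,\quad
        \varpi\in\{0,\omega_{n-1},\omega_n\}\\
 \tE_6&\omega_1+\omega_2+\omega_6,\qquad\omega_2+\omega_3+\omega_6,\qquad
        \omega_1+\omega_2+\omega_5\\
 \tE_7&\omega_1+\omega_2+\omega_7,\qquad\omega_1+\omega_2+\omega_6\\
 \tE_8&\omega_1+\omega_2+\omega_8
\end{array}
\end{equation}
Call $\lambda$ \emph{exceptional} if a diagram automorphism carries it to one
of
\begin{equation}\label{eq:exceptional}
\begin{gathered}
 k\omega_1,\quad k\omega_1+\omega_n\quad(k\ge0)\ \text{ in }\tD_n;\\
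 2\omega_2,\ \omega_1+2\omega_2\ \text{ in }\tD_4;\qquad
 2\omega_3,\ 4\omega_5,\ 5\omega_5\ \text{ in }\tD_5;\qquad
 5\omega_1\ \text{ in }\tE_6 .
\end{gathered}
\end{equation}
Theorem~\ref{thm:graded} states that
\[
 \lambda\text{ is $q$-atomic}
 \quad\Longleftrightarrow\quad
 \lambda\not\ge\tau_0\ \text{ or }\ \lambda\text{ is exceptional.}
\]

The same list governs the atomic numbers up to a finite set. By
Theorem~\ref{thm:ungraded}, each root system of type $\tD$ or $\tE$ has
\emph{only finitely many} atomic weights outside the rays in the first line of
\eqref{eq:exceptional}. In fixed rank, failure is therefore the rule, and in
type $\tE$ only finitely many weights are atomic at all.
Theorem~\ref{thm:D4} lists all atomic weights of $\tD_4$.

In rank at least five we do not determine the finite set at $q=1$, and our
proof gives no numerical bound for it. It cannot, however, have a uniform
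description by linear inequalities and congruences. In type $\tD_n$ the weight
$k\omega_1+\omega_2+\omega_n$ is atomic exactly up to a threshold in $k$ that
is asymptotic to $\frac{3+\sqrt5}2\,n$ (Proposition~\ref{prop:golden}).

A single coefficient, $a_q(\mu_0,\lambda)$ for a weight $\mu_0$ depending only
on the coset, detects every graded failure. We write it as a difference of two
polynomials, extending the $\tD_4$ identity of \cite[Proposition~6.3]{HS}. The
subtracted polynomial has the larger degree, and its leading coefficient is a
Clebsch--Gordan number. At $q=1$ the two terms are Hilbert functions of
modules over two nested rings of invariants, and we show that the subtracted
one grows faster. For graded positivity we use Broer's vanishing theorem and
his method of restricting to the divisors of the simple roots \cite{Br}.

Section~\ref{sec:poset} collects the finite-difference formulas, and
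Section~\ref{sec:forks} applies them at the trivalent node. The graded
classification is proved in Section~\ref{sec:graded} and the finiteness
theorem in Section~\ref{sec:large}. Sections~\ref{sec:D4} and~\ref{sec:Dn}
contain the exact results at $q=1$.

\section{Atomic polynomials and the dominant-weight poset}\label{sec:poset}

From now on $\mathfrak g$ has type $\tD$ or $\tE$, and all roots have square
length $2$. Two positive roots then have inner product at least $-1$. We write
$i\sim j$ for adjacent nodes. The trivalent node is $c$. Its neighbors are
$j_1,j_2,j_3$, and the components of $I\setminus\{c\}$ containing them are the
three \emph{arms}.

Every weight $\nu$ has a least dominant majorant $\widehat\nu$
\cite{Ste}, \cite[Section~2.2]{HS}. If $\nu_i<0$, every dominant majorant of
$\nu$ lies above $\nu+\alpha_i$, so $\widehat\nu=\widehat{\nu+\alpha_i}$.

\subsection{Finite differences of $q$-multiplicities}

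Fix a dominant $\lambda$ and put $K_\nu=m_q(\nu,\lambda)$ for every weight
$\nu$, dominant or not. For $S\subseteq I$ let $\alpha_S=\sum_{i\in S}\alpha_i$.
For $T\subseteq I$ define
\begin{equation}\label{eq:KT}
 K^T_\nu=\sum_{S\subseteq T}(-q)^{|S|}K_{\nu+\alpha_S}
        =\sum_{w\in W}\sgn(w)\,p^T_q(w\cdot\lambda-\nu),
\end{equation}
where $p^T_q$ counts partitions that avoid the roots $\alpha_t$, $t\in T$. We
abbreviate $K^{\{i\}}_\nu$ to $K^i_\nu$. Since $s_i$ permutes
$\Phi^+\setminus\{\alpha_i\}$, we have $K^i_\nu=-K^i_{s_i\cdot\nu}$. In
particular,
\begin{equation}\label{eq:reflect}
 K_\nu=qK_{\nu+\alpha_i}\ \text{ if }\nu_i=-1,\qquad
 K_\nu=qK_{\nu+\alpha_i}-K^i_{\nu+\alpha_i}\ \text{ if }\nu_i=-2 .
\end{equation}

Let $G$ be the simply connected group of $\mathfrak g$, and let
$X=G\times_B\mathfrak n$ be the cotangent bundle of its flag variety. Let
$\cL_\nu$ be the pullback to $X$ of the line bundle on $G/B$ whose space of
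sections is $V(\nu)^*$ when $\nu$ is dominant. Denote by $H^p(\nu)$ the
multiplicity space of $V(\lambda)^*$ in $H^p(X,\cL_\nu)$, graded by the degree
along the fibers. We use two known facts. The graded Euler characteristic of
$H^\bullet(\nu)$ is $K_\nu$ \cite[Lemma~6.1]{Bry}. If $\nu$ is dominant, then
$H^p(X,\cL_\nu)=0$ for $p>0$ \cite[Theorem~2.4]{Br}.

\begin{definition}
A weight $\nu$ is \emph{tame} (for $\lambda$) if $H^p(\nu)=0$ for $p>0$ and
$K_\nu=q^{\hgt(\widehat\nu-\nu)}K_{\widehat\nu}$.
\end{definition}

The first two parts of the next lemma are due to Broer \cite{Br}.

\begin{lemma}\label{lem:tame}
\begin{enumerate}
\item If $\nu_i=-1$ and $\nu+\alpha_i$ is tame, then $\nu$ is tame.
\item If $(\nu,\gamma)\ge-1$ for all $\gamma\in\Phi^+$, then $\nu$ is tame and
$\widehat\nu\in W\nu$.
\item If $\tau$ is dominant, $\tau_i=0$ and $K^i_\tau=0$, then $\tau-\alpha_i$
is tame.
\item If $\mu+\alpha_S$ is tame for all $S\subseteq T$, then $K^T_\mu\in\N[q]$.
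\end{enumerate}
\end{lemma}

\begin{proof}
The $\alpha_i$-coordinate on $\mathfrak n$ cuts out a divisor $D_i\subset X$
and gives an equivariant exact sequence
\begin{equation}\label{eq:ses}
 0\to\cL_{\nu+\alpha_i}\to\cL_\nu\to\cL_\nu|_{D_i}\to0,
\end{equation}
whose first map has degree one. The divisor is a $\mathbb P^1$-bundle over the
cotangent bundle of $G/P_i$, where $P_i$ is the minimal parabolic subgroup of
$\alpha_i$. On its fibers $\cL_\nu$ has degree $\nu_i$. Hence
$\cL_\nu|_{D_i}$ has no cohomology if $\nu_i=-1$, while
$H^p(D_i,\cL_\nu)\cong H^{p-1}(D_i,\cL_{\nu+\alpha_i})$ if $\nu_i=-2$
\cite{Dem}. The first statement proves (i).

In (ii), either $\nu$ is dominant or some $\nu_i$ equals $-1$. In the second
case $s_i\nu=\nu+\alpha_i$ satisfies the same hypothesis, and we use (i) and
induction on $\hgt(\widehat\nu-\nu)$.

In (iii), both $\tau$ and $\tau+\alpha_i$ are tame by (ii). By \eqref{eq:ses},
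$V(\lambda)^*$ occurs in $H^p(D_i,\cL_\tau)$ only for $p=0$, and there with
graded multiplicity $K^i_\tau=0$. It is therefore absent from the cohomology
of $\cL_{\tau-\alpha_i}|_{D_i}$ as well. Now apply \eqref{eq:ses} with
$\nu=\tau-\alpha_i$.

For (iv), let $Y=\bigcap_{t\in T}D_t$. The Koszul complex resolves
$\cL_\mu|_Y$ by sums of the bundles $\cL_{\mu+\alpha_S}$. Since $V(\lambda)^*$
does not occur in their higher cohomology, it does not occur in that of
$\cL_\mu|_Y$. Thus $K^T_\mu$ is its graded multiplicity in $H^0(Y,\cL_\mu)$.
\end{proof}

For dominant $\mu$, parts (ii) and (iv) give
\begin{equation}\label{eq:mono}
 K^i_\mu=K_\mu-q^{\hgt(\nu-\mu)}K_\nu\in\N[q],\qquad\nu=\widehat{\mu+\alpha_i}.
\end{equation}
Every cover of $\mu$ among dominant weights has the form
$\widehat{\mu+\alpha_i}$. We recover the known monotonicity property:
$q^{\hgt(\nu-\lambda)}K_\nu$ decreases coefficientwise as the dominant weight
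$\nu$ increases.

\subsection{Blocks and crosscut inversion}

Let $\mu$ be dominant. A \emph{block} of $\mu$ is either a connected component
of $\{i:\mu_i=0\}$, or a single node $i$ such that $i$ and all its neighbors
have positive labels. Let $\beta_J$ be the highest root supported on the block
$J$. A node outside $J$ and adjacent to it has positive label, so
$\mu+\beta_J$ is dominant. These weights are Stembridge's covers of $\mu$
\cite{Ste}.

A \emph{transversal} is a set $T$ of nodes lying in distinct blocks. For
$S\subseteq T$, let $\beta_S$ be the sum of the $\beta_J$ over the blocks that
meet $S$. In a connected simply laced diagram, the highest root is reached
from any simple root by reflections at labels equal to $-1$. A block with zero
labels is adjacent to no other block, so these reflections can be performed
block by block. Thus
\begin{equation}\label{eq:climb}
 \mu+\beta_S\text{ is obtained from }\mu+\alpha_S
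 \text{ by reflections at labels equal to }-1 .
\end{equation}

The following is a graded form of \cite[Corollary~2.8]{HS}.

\begin{lemma}\label{lem:crosscut}
Let $T$ be a transversal meeting every block $J$ with $\mu+\beta_J\le\lambda$,
and put $\nu_S=\widehat{\mu+\alpha_S}=\widehat{\mu+\beta_S}$. Then
\[
 a_q(\mu,\lambda)=\sum_{S\subseteq T}(-1)^{|S|}q^{\hgt(\nu_S-\mu)}K_{\nu_S}.
\]
If every $\mu+\beta_S$ is tame, then $a_q(\mu,\lambda)=K^T_\mu\in\N[q]$.
\end{lemma}

\begin{proof}
Let $\eta$ be dominant with $\mu<\eta\le\lambda$, and take $i$ in the support
of $\eta-\mu$. If $i$ lies in no block, it has a neighbor $j$ with $\mu_j=0$,
and $\eta_j\ge0$ forces $j$ into the support. So the support meets some block
$J$, and $\eta\ge\mu+\beta_J$ by \eqref{eq:climb}. Hence
$\{t\in T:\mu+\alpha_t\le\eta\}$ is nonempty. It follows that the sum of
$(-1)^{|S|}$ over all $S$ with $\nu_S\le\eta$ is $0$, whereas for $\eta=\mu$
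it is $1$. Substituting \eqref{eq:def} for each $K_{\nu_S}$ gives the formula.
The last assertion follows from \eqref{eq:climb} and
Lemma~\ref{lem:tame}(i),(iv).
\end{proof}

\section{Forks and the defect polynomial}\label{sec:forks}

We call a dominant weight $\mu$ a \emph{fork weight} if $\mu_c=1$ and each of
$j_1,j_2,j_3$ lies in a block. These three blocks lie in different arms. We
call them the \emph{fork blocks} and denote their roots by
$\beta_1,\beta_2,\beta_3$.

\begin{lemma}\label{lem:fork}
Let $S$ be a transversal for $\mu$. Then $(\mu+\beta_S,\gamma)\ge-1$ for all
$\gamma\in\Phi^+$, unless $\mu$ is a fork weight, $S$ meets all three fork
blocks, and $c\notin S$.
\end{lemma}

\begin{proof}
Suppose $(\mu+\beta_S,\gamma)\le-2$. Let $\mathcal J$ be the set of blocks $J$
meeting $S$ with $(\beta_J,\gamma)=-1$. The positive roots $\gamma$ and
$\beta_J$, $J\in\mathcal J$, have pairwise nonpositive inner products. They
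are therefore linearly independent and form a Dynkin diagram of finite type.
In it $\gamma$ is joined to all other nodes, so $|\mathcal J|\le3$.

Since $\beta_J$ has nonnegative labels on $J$, each $J\in\mathcal J$ is
adjacent to a node of the support of $\gamma$ outside $J$. That node has
positive $\mu$-label. As $\mathcal J\neq\varnothing$, we get
$(\mu,\gamma)\ge1$. Hence $(\mu,\gamma)=1$, $|\mathcal J|=3$, and no block
meeting $S$ has $(\beta_J,\gamma)>0$. The support of $\gamma$ thus contains
exactly one node with nonzero label. This label is $1$, and the node is
adjacent to three blocks, so it is $c$. Finally, if $\{c\}$ is a block, the
neighbors of $c$ have positive labels. Then $\gamma=\alpha_c$, and so
$c\notin S$.
\end{proof}

For a fork weight $\mu$ put
\[
 \tau(\mu)=\mu+\beta_1+\beta_2+\beta_3+\alpha_c .
\]
This weight is dominant and has label $0$ at $c$. On each arm, its nonzero
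label nearest to $c$ sits at the outer end of the fork block. In particular
$\tau(\mu)$ determines $\mu$. Since $\tau(\mu)-\alpha_c$ has label $-2$ at
$c$, \eqref{eq:climb} shows that $\tau(\mu)$ is the least dominant majorant of
$\mu+\alpha_{j_1}+\alpha_{j_2}+\alpha_{j_3}$.

\begin{proposition}\label{prop:defect}
Let $\mu$ be dominant.
\begin{enumerate}
\item $a_q(\mu,\lambda)\in\N[q]$, unless $\mu$ is a fork weight and
$\tau(\mu)\le\lambda$.
\item Suppose that $\mu$ is a fork weight with exactly three blocks. Let $T$
be a transversal meeting all three, and let
$h=\hgt(\beta_1+\beta_2+\beta_3)$. Then
\begin{equation}\label{eq:defect}
 a_q(\mu,\lambda)=K^T_\mu-q^hK^c_{\tau(\mu)} .
\end{equation}
If $K^c_{\tau(\mu)}=0$, then $a_q(\mu,\lambda)\in\N[q]$.
\end{enumerate}
\end{proposition}

\begin{proof}
For (i), take a transversal meeting exactly the blocks with
$\mu+\beta_J\le\lambda$. If it meets three fork blocks, then
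$\tau(\mu)\le\lambda$. Otherwise every $\mu+\beta_S$ is tame by
Lemmas~\ref{lem:fork} and~\ref{lem:tame}(ii), and Lemma~\ref{lem:crosscut}
applies.

For (ii), write $\tau=\tau(\mu)$. For $S\ne T$ the weight $\mu+\alpha_S$ is
tame, so the terms indexed by $S$ in Lemma~\ref{lem:crosscut} and in $K^T_\mu$
agree. For $S=T$ the first term is $-q^{h+1}K_\tau$. By \eqref{eq:climb} and
\eqref{eq:reflect}, the second is
$-q^hK_{\tau-\alpha_c}=-q^{h+1}K_\tau+q^hK^c_\tau$. This proves
\eqref{eq:defect}. If $K^c_\tau=0$, then $\mu+\beta_T=\tau-\alpha_c$ is also
tame, by Lemma~\ref{lem:tame}(iii).
\end{proof}

Let $\varpi$ be the least dominant weight in $\lambda-\omega_c+Q$. It is
either $0$ or a minuscule fundamental weight, and minuscule nodes are leaves.
Put
\[
 \mu_0=\omega_c+\varpi,\qquad\tau_0=\tau(\mu_0).
\]
The weight $\mu_0$ is a fork weight with exactly three blocks. They are the
three arms, except that the node of $\varpi$ is omitted when its arm has more
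than one node. Consequently $\tau_0$ has one nonzero label on each arm, at a
node that we call \emph{marked}. It is a $1$ at the leaf, unless $\varpi$
belongs to the arm. In that case it is a $1$ at the node next to the leaf, or
a $2$ if the arm has only one node. This gives the table \eqref{eq:table}.

\begin{corollary}\label{cor:below}
Every fork weight $\mu\in\lambda+Q$ satisfies $\tau(\mu)\ge\tau_0$. In
particular, if $\lambda\not\ge\tau_0$, then $\lambda$ is $q$-atomic.
\end{corollary}

\begin{proof}
The weight $\mu-\omega_c$ is dominant, so $\mu\ge\mu_0$. Add
$\alpha_{j_1}+\alpha_{j_2}+\alpha_{j_3}$ to both sides and pass to least
dominant majorants. Then apply Proposition~\ref{prop:defect}(i).
\end{proof}

\section{Classification of the $q$-atomic weights}\label{sec:graded}

\begin{theorem}\label{thm:graded}
In types $\tD$ and $\tE$, a dominant weight $\lambda$ is $q$-atomic if and
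only if $\lambda\not\ge\tau_0$ or $\lambda$ is exceptional in the sense of
\eqref{eq:exceptional}. In every other case $K^c_{\tau_0}\ne0$, and the
leading coefficient of $a_q(\mu_0,\lambda)$ is negative.
\end{theorem}

We first compare the degrees of the two terms of \eqref{eq:defect}. We then
find the weights for which the comparison is inconclusive, and prove that they
are $q$-atomic.

\subsection{The leading coefficient}

Let $d=\sum_jd_j\alpha_j\ge0$; for this symbol, subscripts denote simple-root
coefficients. A node $i$ is \emph{balanced} for $d$ if
\[
 \max_{j\sim i}d_j\le d_i\le\sum_{j\sim i}d_j .
\]

\begin{lemma}\label{lem:degree}
Let $d=\lambda-\nu\ge0$.
\begin{enumerate}
\item If the nodes of $T$ are pairwise nonadjacent, then
$\deg K^T_\nu\le\hgt(d)-\sum_{t\in T}d_t$.
\item If $\nu_i=0$ and $i$ is balanced for $d$, then $K^i_\nu$ has degree
$\hgt(d)-d_i$ and positive leading coefficient.
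\end{enumerate}
\end{lemma}

\begin{proof}
Let $\varphi(\xi)$ be the sum of the simple-root coefficients of $\xi$ outside
$T$. Every root allowed in $p^T_q$ has $\varphi\ge1$. A partition of
$w\cdot\lambda-\nu$ therefore has at most
$\varphi(w\cdot\lambda-\nu)\le\varphi(d)$ parts, and (i) follows from
\eqref{eq:KT}.

Now let $T=\{i\}$. To reach $\varphi(d)$ parts, $\lambda-w\cdot\lambda$ must
be a multiple of $\alpha_i$, so $w\in\{1,s_i\}$. Moreover, each part must be
$\alpha_j$ with $j\ne i$, or $\alpha_i+\alpha_j$ with $j\sim i$. Such a
partition is determined by the multiplicities $k_j$ of the roots
$\alpha_i+\alpha_j$. The coefficient of $q^{\varphi(d)}$ is thus
$n(d_i)-n(d_i-\lambda_i-1)$, where $n(s)$ counts the tuples $(k_j)_{j\sim i}$
with $0\le k_j\le d_j$ and $\sum k_j=s$.

Put $D=\sum_{j\sim i}d_j$, so that $\lambda_i=2d_i-D$, and let $L(k)$ be the
$\mathfrak{sl}_2$-module of highest weight $k$. Then $n(s)$ is the
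multiplicity of the weight $2s-D$ in $\bigotimes_{j\sim i}L(d_j)$. Our
coefficient is the multiplicity of $L(\lambda_i)$ in this product. By the
Clebsch--Gordan rule it is positive when $\lambda_i\le D$ and
$2d_j\le\lambda_i+D$ for all $j\sim i$. These are the conditions for $i$ to be
balanced.
\end{proof}

Let $Z$ be the block of $\tau_0$ containing $c$. It consists of $c$ and the
nodes strictly between $c$ and the marked nodes. By \eqref{eq:climb} and
\eqref{eq:mono}, $K^i_{\tau_0}=K^c_{\tau_0}$ for all $i\in Z$.

\begin{proposition}\label{prop:negative}
Let $d=\lambda-\tau_0\ge0$. Assume that
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item $Z$ contains a node balanced for $d$, or
\item the type is $\tD_n$ with $n\ge5$, $\varpi=\omega_1$, and
$\lambda=a\omega_1+b\omega_2$ with $b\ge1$.
\end{enumerate}
Then $K^c_{\tau_0}\ne0$, and $a_q(\mu_0,\lambda)$ has negative leading
coefficient.
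\end{proposition}

\begin{proof}
We first find a node $i$ such that $K^c_{\tau_0}$ has degree $\hgt(d)-d_i$. In
case (a) take the balanced node and use Lemma~\ref{lem:degree}(ii).

In case (b) we take $i=2$. Here $3\in Z$, and $\tau_0$ has labels $1,0$ at the
nodes $2,3$. Put $\nu=\tau_0-\alpha_2-\alpha_3$, which has labels $0,-1$
there. By \eqref{eq:reflect},
\[
 K_\nu=q^2K_{\tau_0},\qquad K_{\nu+\alpha_2}=qK_{\tau_0}-K^3_{\tau_0},
 \qquad\text{so}\qquad K^2_\nu=qK^3_{\tau_0}.
\]
The first three simple-root coefficients of $\lambda-\nu$ are $a+b-2$,
$a+2b-3$ and $a+2b-4$. Since $\lambda\ge\tau_0$, we have $a+2b\ge n+1\ge6$ and
hence $a+b\ge3$. So the node $2$ is balanced for $\lambda-\nu$. Thus $K^2_\nu$
has degree $\hgt(d)+2-(d_2+1)$, as required.

If $i\neq c$, then $i$ lies in a block of $\mu_0$, and we choose the
transversal $T$ in \eqref{eq:defect} to contain it. If $i=c$, we choose
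$T=\{j_1,j_2,j_3\}$. In both cases $\sum_{t\in T}d_t\ge d_i$. Now
$\lambda-\mu_0$ has height $\hgt(d)+h+1$ and coefficient $d_t+1$ at each
$t\in T$. Lemma~\ref{lem:degree}(i) gives
\[
 \deg K^T_{\mu_0}\le\hgt(d)+h-d_i-2<\deg\bigl(q^hK^c_{\tau_0}\bigr).
\]
The coefficients of $K^c_{\tau_0}$ are nonnegative by \eqref{eq:mono}, so
\eqref{eq:defect} proves the claim.
\end{proof}

\subsection{Weights without a balanced node}

\begin{lemma}\label{lem:arms}
If $\lambda\ge\tau_0$ satisfies neither hypothesis of
Proposition~\ref{prop:negative}, then $\lambda$ is exceptional.
\end{lemma}

\begin{proof}
Number the nodes of an arm $1,\dots,p$ starting from the leaf, and give $c$
the number $p+1$. Summation by parts gives
\begin{equation}\label{eq:parts}
 (r+1)d_r=r\,d_{r+1}+\sum_{s\le r}s\,(\lambda-\tau_0)_s\qquad(1\le r\le p).
\end{equation}
For the arm of $j_a$, let $p_a$ be its number of nodes, and put
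$L_a=\sum_{s\le p_a}s\lambda_s\ge0$ and
$\kappa_a=\sum_{s\le p_a}s(\tau_0)_s$. Then $\kappa_a=2$ if $\varpi$ belongs
to the arm, and $\kappa_a=1$ otherwise. With $z=d_c$ and $x_a=d_{j_a}$ we have
\begin{equation}\label{eq:arm}
 (p_a+1)x_a=p_az+L_a-\kappa_a,\qquad\lambda_c=2z-x_1-x_2-x_3 .
\end{equation}
In particular $x_a\ge(z-\kappa_a)/2$, and $x_a\ge(2z-\kappa_a)/3$ if
$p_a\ge2$.

\emph{Case 1: $x_a\le z$ for all $a$.} Since $c$ is not balanced,
\[
 z>x_1+x_2+x_3\ge2\lfloor z/2\rfloor+\lceil z/2\rceil-1
   =z+\lfloor z/2\rfloor-1 .
\]
Hence $z=1$ and all $x_a=0$. Then $\lambda_c=2$ and $p_a+L_a=\kappa_a$ for
each $a$. Up to symmetry, $\lambda$ is $2\omega_2$ or $\omega_1+2\omega_2$ in
$\tD_4$, or $2\omega_3$ in $\tD_5$.

\emph{Case 2: $u=x_1-z\ge1$}, after renumbering the arms. Then
\[
 x_2+x_3=z-u-\lambda_c\le z-1 .
\]
We may assume $p_2\ge p_3$. There are four possibilities.
\begin{enumerate}[label=\textnormal{(\Alph*)}]
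\item $p_2=p_3=1$. Then \eqref{eq:arm} gives
$2(u+\lambda_c)+L_2+L_3=\kappa_2+\kappa_3\le3$. So $u=1$, $\lambda_c=0$ and
$L_2+L_3=\kappa_2+\kappa_3-2\le1$.
\item $p_2\ge2$ and $\kappa_2=\kappa_3=1$. Then $x_2+x_3\ge(7z-5)/6>z-1$,
which is impossible.
\item $p_2\ge2$ and $\kappa_2=2$. Then $x_2+x_3\ge7(z-1)/6$, so $z=1$ and
$x_2=x_3=0$. It follows that $u=1$, $\lambda_c=0$, $p_2=2$, $p_3=1$,
$L_2=L_3=0$ and $L_1=p_1+3$. A minuscule node ends an arm with two nodes only
in $\tD_5$ and $\tE_6$.
\item $p_2\ge2$ and $\kappa_3=2$. If $p_3\ge2$, then
$x_2+x_3\ge(4z-3)/3>z-1$. So $p_3=1$, and a minuscule node forms an arm by
itself only in type $\tD$. Now $x_2>0$ and $x_2+x_3\ge(7z-8)/6$, which force
$z=2$, $x_2=1$ and $x_3=0$. It follows that $u=1$, $\lambda_c=0$, $p_2=2$,
$p_1=1$, $L_2=L_3=0$ and $L_1=5$.
\end{enumerate}

In each surviving case $u=1$ and $\lambda_c=0$. We claim that $\lambda$
vanishes on the part of $Z$ in the first arm. Otherwise let $r$ be the node of
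that part nearest to $c$ with $\lambda_r>0$. The coefficients of $d$ increase
by one at each step from $c$ to $r$. Hence
\[
 d_{r+1}=d_r-1\ge1,\qquad d_{r-1}=d_r+1-\lambda_r\le d_r .
\]
The marked node has number $\kappa_1\le r-1$. So \eqref{eq:parts} gives
$r\,d_{r-1}\ge2(r-1)-\kappa_1>0$. Thus $r$ is balanced, a contradiction.

In (A) the type is $\tD_n$, and up to triality the first arm contains the node
$1$. If its marked node is the leaf, then $\lambda$ is $k\omega_1$,
$k\omega_1+\omega_{n-1}$ or $k\omega_1+\omega_n$. Otherwise $n\ge5$,
$\varpi=\omega_1$ and $\lambda=a\omega_1+b\omega_2$, and $b=0$ because
hypothesis (b) fails. Up to symmetry, (C) gives $4\omega_5$ in $\tD_5$ or
$5\omega_1$ in $\tE_6$, and (D) gives $5\omega_5$ in $\tD_5$.
\end{proof}

\subsection{The exceptional weights}

In type $\tD_n$ write $\eta=(\eta^1,\dots,\eta^n)$ in the usual orthonormal
coordinates, and put $\|\eta\|=\sum_i\lfloor|\eta^i|\rfloor$. Let $S^k$ be the
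character of the $k$-th symmetric power of $\C^{2n}$. Let $\psi_k$ be the
character of $V(k\omega_1+\omega_{n-1})\oplus V(k\omega_1+\omega_n)$. The
classical identities $\ch V(k\omega_1)=S^k-S^{k-2}$ and
$\psi_k=(S^k-S^{k-1})\psi_0$ give, for $\eta$ in the coset of the highest
weight and $s\in\{n-1,n\}$,
\begin{equation}\label{eq:rays}
 m(\eta,k\omega_1)=\binom{\frac{k-\|\eta\|}2+n-2}{n-2},\qquad
 m(\eta,k\omega_1+\omega_s)=\binom{k-\|\eta\|+n-2}{n-2}.
\end{equation}
Both multiplicities are zero when $\|\eta\|>k$.

\begin{proposition}\label{prop:exceptional}
Every exceptional weight is $q$-atomic.
\end{proposition}

\begin{proof}
Let $\lambda$ be $k\omega_1$ or $k\omega_1+\omega_n$. The weights
$r\omega_1$ or $r\omega_1+\omega_s$ in $\lambda+Q$ with $r\le k$ form a chain.
By \eqref{eq:rays}, a dominant $\eta\in\lambda+Q$ lies below a member $\nu$ of
the chain exactly when $\|\eta\|\le\|\nu\|$. If equality holds, then $\eta$
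and $\nu$ have the same multiplicity in $V(\lambda)$. Monotonicity then forces
$q^{\hgt(\eta-\lambda)}K_\eta=q^{\hgt(\nu-\lambda)}K_\nu$. By \eqref{eq:def},
the atomic polynomials are therefore supported on the chain. Up to powers of
$q$, they are the successive differences of $q^{\hgt(\nu-\lambda)}K_\nu$ along
it, and these are nonnegative by monotonicity.

For the six remaining weights, $\lambda-\tau_0$ is as follows:
\[
\begin{array}{c|c|c|c}
 2\omega_2,\ \omega_1+2\omega_2,\ 2\omega_3&4\omega_5&5\omega_5&5\omega_1\\
 \hline
 \alpha_c&\alpha_3+2\alpha_5&\alpha_2+2\alpha_3+3\alpha_5&
 3\alpha_1+2\alpha_3+\alpha_4
\end{array}
\]
In each case the support has type $\tA$, and $\lambda$ restricts on it to the
highest weight of a symmetric power of the natural module or its dual.
Multiplicities are unchanged by restriction to the support, so every dominant
weight between $\tau_0$ and $\lambda$ has multiplicity one.

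By Proposition~\ref{prop:defect}(i) and Corollary~\ref{cor:below}, we need
only treat fork weights $\mu$ with $\tau_0\le\tau(\mu)\le\lambda$. Recall that
$\tau(\mu)$ has label $0$ at $c$ and a nonzero label on every arm. In the
intervals above, the only such weights are $\tau_0$ and, for
$\lambda=5\omega_5$, the weight
\[
 \lambda-\alpha_3-2\alpha_5=\tau(\omega_1+\omega_3+\omega_5).
\]
In every case $\mu$ has exactly three blocks, and $\tau=\tau(\mu)$ satisfies
$\tau+\alpha_c\le\lambda$. So $K^c_\tau$ takes the value $1-1=0$ at $q=1$. It
vanishes by \eqref{eq:mono}, and Proposition~\ref{prop:defect}(ii) applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:graded}]
Corollary~\ref{cor:below} and Proposition~\ref{prop:exceptional} show that the
listed weights are $q$-atomic. By Lemma~\ref{lem:arms},
Proposition~\ref{prop:negative} covers all the others.
\end{proof}

\section{Atomic numbers at large highest weight}\label{sec:large}

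A negative leading coefficient need not survive at $q=1$. For instance,
$a_q(\mu_0,\tau_0)=q-q^3$ in the root lattice of $\tD_4$. We now show that
only finitely many highest weights are rescued by such cancellation.

Fix a coset of $Q$, and let $\Omega$ be the set of its dominant weights that
are not $q$-atomic. Take $T=\{j_1,j_2,j_3\}$. At $q=1$, formula
\eqref{eq:defect} becomes
\begin{equation}\label{eq:BN}
 a(\mu_0,\lambda)=B_\lambda-N_\lambda,
\end{equation}
where
\[
 B_\lambda=\sum_{S\subseteq T}(-1)^{|S|}m(\mu_0+\alpha_S,\lambda),\qquad
 N_\lambda=m(\tau_0,\lambda)-m(\tau_0+\alpha_c,\lambda).
\]
By Theorem~\ref{thm:graded} and \eqref{eq:mono}, $N_\lambda>0$ for
$\lambda\in\Omega$.

Let $\cR=\bigoplus_\lambda V(\lambda)$ with the Cartan product, that is, the
coordinate ring of the base affine space of $G$. It is a finitely generated
domain, graded by dominant weights, on which $G$ acts by automorphisms. Each
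root vector $e_\alpha$ acts as a locally nilpotent derivation. By the Leibniz
rule,
\[
 \deg_\alpha u=\max\{k:e_\alpha^ku\ne0\}
\]
is additive on products of nonzero elements.

Write $\SL_2(\alpha)$ for the subgroup attached to a root $\alpha$. Choose
$w\in W$ with $w\alpha_c=\alpha_{j_1}$; in type $\tD_n$ we take $j_1=n-3$.
Define four graded subspaces of $\cR$:
\begin{itemize}
\item $R_0$, the vectors of weight $0$ fixed by $\SL_2(\alpha_t)$ for all
$t\in T$;
\item $M_0$, the vectors of weight $\mu_0$ killed by $e_{\alpha_t}$ for all
$t\in T$;
\item $R_1$, the vectors of weight $0$ fixed by $\SL_2(\alpha_{j_1})$;
\item $M_1$, the vectors of weight $w\tau_0$ fixed by $\SL_2(\alpha_{j_1})$.
\end{itemize}
Then $R_0\subseteq R_1$ are rings, and $M_i$ is an $R_i$-module. The
representation theory of commuting copies of $\SL_2$ gives
(compare \cite[Lemma~6.1]{HS})
\[
 B_\lambda=\dim\bigl(M_0\cap V(\lambda)\bigr),\qquad
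 N_\lambda=\dim\bigl(M_1\cap V(\lambda)\bigr).
\]
The ring $R_0$ is the ring of invariants of the Levi subgroup with simple
roots $T$, and $M_0$ is a module of covariants for it. By Hilbert's theorem,
$R_0$ is a finitely generated algebra and $M_0$ is a finitely generated
$R_0$-module.

\begin{lemma}\label{lem:f}
For every dominant $\eta\ne0$ there are $a\ge1$, a nonzero
$f\in R_1\cap V(a\eta)$, and $\alpha\in\{\pm\alpha_{j_2},\pm\alpha_{j_3}\}$
such that $\deg_\alpha f>0$.
\end{lemma}

\begin{proof}
For $i\in I$, let $\Xi_i$ be the set of $\xi\in W\omega_i$ orthogonal to
$\alpha_{j_1}$. It is nonempty because all roots are conjugate. Let $F_i$ be
the product of extremal vectors $v_\xi\in V(\omega_i)$ over $\xi\in\Xi_i$.
Each factor is fixed by $\SL_2(\alpha_{j_1})$.

The roots orthogonal to $\alpha_{j_1}$ form a system of type
$\tA_1\times\tD_{n-2}$, $\tA_5$, $\tD_6$ or $\tE_7$. They span the hyperplane
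$\alpha_{j_1}^\perp$, and their reflections permute $\Xi_i$. Hence the
elements of $\Xi_i$ sum to zero, and $F_i\in R_1\cap V(|\Xi_i|\omega_i)$.

Some $\xi\in\Xi_i$ has nonzero inner product with $\alpha_{j_2}$ or
$\alpha_{j_3}$. In type $\tE$ this holds because the orthogonal system is
irreducible, so that $\Xi_i$ spans the hyperplane. In type $\tD_n$, choose
$\xi\in W\omega_i$ with $\xi^{n-3}=\xi^{n-2}$ and $\xi^n\ne0$. Thus
$\deg_\alpha F_i>0$ for one of the four roots $\alpha$. Now take
$a=\prod_i|\Xi_i|$ and $f=\prod_iF_i^{a\eta_i/|\Xi_i|}$.
\end{proof}

\begin{proposition}\label{prop:ratio}
The ratio $B_\lambda/N_\lambda$ tends to $0$ as $\lambda\to\infty$ in
$\Omega$.
\end{proposition}

\begin{proof}
Choose homogeneous generators $g_1,\dots,g_s$ of $R_0$, of nonzero degrees,
and finitely many homogeneous generators of $M_0$. A \emph{monomial} is a
formal product of one generator of $M_0$ with powers of the $g_k$. By
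Dickson's lemma there is a finite set $\mathcal F$ of monomials, with degrees
in $\Omega$, such that every monomial with degree in $\Omega$ is divisible by
a member of $\mathcal F$. For each $k$, let $a_k$ and $f_k$ be given by
Lemma~\ref{lem:f} for the degree of $g_k$.

Fix $r\ge1$. For all but finitely many $\lambda\in\Omega$, every monomial of
degree $\lambda$ can be written as $z\,g_k^{ra_k}u$, with $z\in\mathcal F$ and
$u$ a product of the $g$'s. Choose a basis of $M_0\cap V(\lambda)$ consisting
of monomials. At least $B_\lambda/(s|\mathcal F|)$ of them share the same pair
$(z,k)$. Their cofactors $u$ are linearly independent, so they span a subspace
$U\subseteq R_0$ with $\dim U\ge B_\lambda/(s|\mathcal F|)$.

The degree of $z$ lies in $\Omega$, so there is a nonzero $x\in M_1$ of that
degree. The spaces
\[
 x\,g_k^{(r-j)a_k}f_k^{\,j}\,U\qquad(0\le j\le r)
\]
lie in $M_1\cap V(\lambda)$, and each has dimension $\dim U$. Let $\alpha$ be
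the root attached to $f_k$ by Lemma~\ref{lem:f}. Since $\deg_\alpha$ vanishes
on $R_0\setminus\{0\}$, it takes the constant value
$\deg_\alpha x+j\deg_\alpha f_k$ on the nonzero elements of the $j$-th space.
These values are distinct, so the sum of the spaces is direct. Hence
\[
 N_\lambda\ge\frac{r+1}{s|\mathcal F|}\,B_\lambda ,
\]
and $r$ was arbitrary.
\end{proof}

\begin{theorem}\label{thm:ungraded}
In each root system of type $\tD$ or $\tE$, one has $a(\mu_0,\lambda)<0$ for
all but finitely many non-exceptional dominant weights $\lambda$.
Consequently:
\begin{enumerate}
\item in types $\tE_6$, $\tE_7$ and $\tE_8$, only finitely many weights are
atomic;
\item in type $\tD_n$, the atomic weights are the images of $k\omega_1$ and
$k\omega_1+\omega_n$ $(k\ge0)$ under diagram automorphisms, together with a
finite set.
\end{enumerate}
\end{theorem}

\begin{proof}
All simple-root coefficients of a fundamental weight are positive. So only
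finitely many dominant weights in a coset satisfy $\lambda\not\ge\tau_0$. The
remaining non-exceptional weights lie in $\Omega$ by
Theorem~\ref{thm:graded}. For them, apply \eqref{eq:BN} and
Proposition~\ref{prop:ratio}. Exceptional weights are atomic by
Proposition~\ref{prop:exceptional}.
\end{proof}

For example, $k\omega_8$ is not atomic in $\tE_8$ for large $k$, although it
restricts to zero on the $\tD_4$ subdiagram. Restricting the highest weight to
that subdiagram therefore does not detect all negative atomic numbers; compare
\cite[Question~6.12]{HS}.

\section{The atomic weights of type $\tD_4$}\label{sec:D4}

In this section $c=2$, and $j_1,j_2,j_3$ are $1,3,4$. We write a weight as the
string of its labels, and we put
\[
 |\lambda|=\lambda_1+\lambda_2+\lambda_3+\lambda_4,\qquad
 k=\lambda_2,\qquad m=\min\{\lambda_1,\lambda_3,\lambda_4\}.
\]

\begin{theorem}\label{thm:D4}
A dominant weight $\lambda$ of type $\tD_4$ is atomic if and only if, up to
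triality, one of the following holds:
\begin{enumerate}
\item $\lambda=r\omega_1$ or $\lambda=r\omega_1+\omega_4$ for some $r\ge0$;
\item $|\lambda|\le3$, or $|\lambda|=4$ and $\lambda\notin Q$;
\item $\lambda=(1400)$.
\end{enumerate}
\end{theorem}

By triality we may assume that $\lambda\in Q$ or $\lambda\in\omega_1+Q$. The
pair $(\mu_0,\tau_0)$ is then $((0100),(1011))$ or $((1100),(2011))$,
respectively. We compute $B_\lambda$ exactly and bound $N_\lambda$ from below.

\begin{lemma}\label{lem:B}
We have $B_\lambda=\lfloor(k+1)(m+1)/2\rfloor$ for $\lambda\in Q$, and
$B_\lambda=(k+1)(m+1)-1$ for $\lambda\in\omega_1+Q$.
\end{lemma}

\begin{proof}
Consider $\GL_2\times\SO_4\subset\SO_4\times\SO_4\subset\SO_8$. Then
$B_\lambda$ is the multiplicity of the $\GL_2$-module of highest weight
$(1,1)$, respectively $(2,1)$, in the invariants of the second $\SO_4$. As a
module for the first $\SO_4$, these invariants are the restriction of the
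$\GL_4$-module of highest weight $(\lambda^1,\lambda^2,\lambda^3,|\lambda^4|)$.
This is Gelbart's reciprocity \cite{Gel}. It can be checked on characters by
taking $\SO_4$-invariants in Littlewood's identity for
$\mathrm O_8\times\GL_4$,
\[
 \sum_lo_l(x)s_l(y)=\prod_{i\le j}(1-y_iy_j)
   \prod_{i,j}(1-x_iy_j)^{-1}(1-x_i^{-1}y_j)^{-1},
\]
since the $\SO_4$-invariants of four vectors have Hilbert series
$(1+y_1y_2y_3y_4)/\prod_{i\le j}(1-y_iy_j)$.

Our $\GL_2$ acts on $\C^4$ as $\C^2\oplus(\C^2)^*$. It therefore also lies in
$\Spin_5\subset\Spin_6=\SL_4$, as the image of $\Spin_3\times\Spin_2$. The
$\SL_4$-labels of the module are
$(\lambda_1,k,\min\{\lambda_3,\lambda_4\})$. By interlacing, its restriction
to $\Spin_5$ has one summand for each pair $0\le i\le k$, $0\le j\le m$. The
highest weight $(c_1,c_2)$ of that summand has $t=c_1-c_2=i+j$.

Put $\chi_t=x^t+x^{t-2}+\dots+x^{-t}$. By Weyl's formula for $\Spin_5$, the
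multiplicity space of the $\Spin_3$-module of spin $0$ has
$\Spin_2$-character $\chi_t$ when the $c_i$ are integers. Otherwise that of
spin $\frac12$ has character $(x^{1/2}+x^{-1/2})\chi_t$. We need the
coefficient of $x$ in the first case and of $x^{3/2}$ in the second. It is $1$
for odd $t$, respectively for $t\ge1$, and $0$ otherwise. Summing over $(i,j)$
gives the formulas.
\end{proof}

\begin{lemma}\label{lem:N}
Suppose that $N_{\lambda^\circ}>0$ and
$\lambda=\lambda^\circ+a\omega_2+b\,(1011)+2\sum_{i\ne2}n_i\omega_i$, with
$a,b,n_i\in\N$. Put $n=\sum n_i$. Then
\[
 N_\lambda\ge N_{\lambda^\circ}-1+\binom{a+b+2}2+n .
\]
Moreover, $N_\lambda$ equals $2,2,6,5,4$ at
$\lambda=(1022),(0131),(2111),(0311),(1400)$, respectively.
\end{lemma}

\begin{proof}
Let $\theta=\omega_2$ be the highest root. By Lemma~\ref{lem:B}, each of
$V(0100)$ and $V(1011)$ contains a vector of weight $\theta$ fixed by
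$\SL_2(\alpha_i)$ for $i=1,3,4$. Since $2\theta$ is not a weight of either
module, this vector generates an adjoint module of $\SL_2(\theta)$. The
stabilizer in $W$ of $\{\pm\alpha_1,\pm\alpha_3,\pm\alpha_4,\pm\theta\}$
permutes these four pairs transitively. So both modules contain elements of
$R_1$ on which
\[
 \delta(u)=\bigl(p,\ \deg_{\alpha_4}e_{\alpha_3}^{\,p}u\bigr),
 \qquad p=\deg_{\alpha_3}u,
\]
takes the values $(0,0)$, $(1,0)$ and $(0,1)$. The function $\delta$ is
additive on products, and elements with distinct values are linearly
independent. Hence $R_1$ has dimension at least $\binom{a+b+2}2$ in degree
$a\omega_2+b\,(1011)$. In degree $2\omega_i$, $i\neq2$, it has dimension
$m(0,2\omega_i)-m(\theta,2\omega_i)=2$. The inequality now follows from Hopf's
lemma: nonzero finite-dimensional subspaces of a commutative domain over $\C$
satisfy $\dim UU'\ge\dim U+\dim U'-1$.

For the five listed weights, $d=\lambda-\tau_0$ has the coefficients
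\[
 (0,1,1,1),\quad(0,2,2,1),\quad(1,2,1,1),\quad(1,4,2,2),\quad(2,5,2,2).
\]
Each has \emph{excess} $d_1+d_3+d_4-d_2=1$. Among the positive roots other
than $\alpha_2$, none has negative excess, and the three roots
$\alpha_2+\alpha_i$ are those of excess $0$. There is one root of excess $1$
for each nonempty set of outer nodes. Let $s$ be the number of outer nodes
with $d_i>0$. In \eqref{eq:KT} with $T=\{2\}$ and $q=1$, the identity
contributes $2^s-1$ and $s_2$ contributes $-1$. Each outer $s_i$ with
$\lambda_i=0<d_i$ contributes $-1$. Every other argument has negative excess
or a negative coefficient. This gives the stated values.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D4}]
By \cite[Theorem~6.7]{HS}, $a(\mu,\lambda)<0$ implies that $\mu_2=1$ and that
$\lambda-\mu$ has excess at least $3$. This excess equals $|\lambda|-|\mu|$.
Since $|\mu|\ge2$ when $\mu_2=1$ and $\mu\notin Q$, the weights in (ii) are
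atomic. For $\lambda=(1400)$ only $\mu=\mu_0$ needs checking, and there
$B_\lambda=N_\lambda=4$. The weights in (i) are exceptional.

Now let $\lambda$ be any other dominant weight. Then $|\lambda|>|\tau_0|$.
Every simple-root coefficient of $\lambda$ is at least $|\lambda|/2$, and the
central one is at least $|\lambda|$. It follows that $\lambda\ge\tau_0$, so
$\lambda\in\Omega$. We prove $N_\lambda>B_\lambda$, using Lemma~\ref{lem:N}
with base points $\lambda^\circ$ that lie in $\Omega$ by
Theorem~\ref{thm:graded}. If $k=m=0$, then $B_\lambda=0$ and we are done, so
we exclude this case.

Let $\lambda\in Q$, so that the outer labels have equal parity.
\begin{itemize}
\item If $m\ge1$, take $\lambda^\circ=(1011)$. Then
$2(N_\lambda-B_\lambda)\ge k^2+km+m^2-1+2n$, which is positive because
$\lambda\ne(1011)$.
\item If $\lambda=k\omega_2$, then $k\ge4$. The base point $(0300)$ gives
$N_\lambda\ge\binom{k-1}2>\lceil k/2\rceil=B_\lambda$.
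\item In the other cases with $m=0$, take $\lambda^\circ=(2100)$ up to
triality. Then $N_\lambda\ge\binom{k+1}2+n>\lceil k/2\rceil$, because
$\lambda\ne\lambda^\circ$.
\end{itemize}

Let $\lambda\in\omega_1+Q$, so that
$\lambda_1\not\equiv\lambda_3\equiv\lambda_4\pmod2$. When $m=0$ we have
$B_\lambda=k$.
\begin{itemize}
\item If $m\ge1$, take $\lambda^\circ=(2011)$ or $(1022)$, with $b=m-1$. Then
\[
 N_\lambda-B_\lambda\ge N_{\lambda^\circ}-1+n+\binom k2+\binom m2 .
\]
The right side is positive unless $\lambda=(2111)$, where
$N_\lambda=6>3=B_\lambda$.
\item If $\lambda=(1k00)$, then $k\ge5$. The base point $(1300)$ gives
$N_\lambda\ge\binom{k-1}2>k$.
\item If $\lambda=(0k11)$, then $k\ge3$. The base point $(0211)$ gives
$N_\lambda\ge\binom k2>k$ for $k\ge4$, and $N_{(0311)}=5>3$.
\item In the other cases with $m=0$, take $\lambda^\circ=(3100)$, $(1120)$ or
$(0131)$, up to exchanging the nodes $3$ and $4$. Then
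$N_\lambda\ge N_{\lambda^\circ}-1+\binom{k+1}2+n$. This exceeds $k$, since
either $\lambda\ne\lambda^\circ$ or $N_{\lambda^\circ}=2$.\qedhere
\end{itemize}
\end{proof}

\begin{corollary}
If $\lambda$ is atomic in type $\tD_n$ or $\tE_n$, then its restriction to the
$\tD_4$ subdiagram is listed in Theorem~\ref{thm:D4}. In particular
$\lambda_c\le4$.
\end{corollary}

\begin{proof}
Atomic numbers are unchanged by restriction to a subdiagram containing the
support of $\lambda-\mu$ \cite[Theorem~3.12]{HS}. Every dominant weight below
the restriction of $\lambda$ comes from such a dominant $\mu$.
\end{proof}

\section{A quadratic boundary in type $\tD_n$}\label{sec:Dn}

The finite set of Theorem~\ref{thm:ungraded} grows with the rank. We locate
its boundary on one line.

\begin{proposition}\label{prop:golden}
In type $\tD_n$, let $\lambda=k\omega_1+\omega_2+\omega_n$ with $k\ge0$, and
put $j=k+4-n$. Then $\lambda$ is atomic if and only if
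\[
 j\le0\qquad\text{or}\qquad j(j-1)\le(n-3)k .
\]
\end{proposition}

\begin{proof}
The character $S^1\psi_{k+1}-\psi_{k+2}-\psi_{k+1}-\psi_k$ is the sum of
$\ch V(\lambda)$ and its image under the exchange of the nodes $n-1$ and $n$.
The two summands are supported on different cosets. By \eqref{eq:rays}, there
is a function $F$ such that, for $\eta\in\lambda+Q$,
\[
 m(\eta,\lambda)=F(\|\eta\|)+s(\eta)\,P(k+2-\|\eta\|).
\]
Here $s(\eta)$ counts the coordinates with $|\eta^i|\ge\frac32$, and
$P(t)=\binom{t+n-3}{n-3}$ for $t\ge0$, while $P(t)=0$ for $t<0$.

By Proposition~\ref{prop:defect}(i), it suffices to consider a fork weight
$\mu=(\dots,b+1,b,\mu^n)$. Apply Lemma~\ref{lem:crosscut} at $q=1$ with a
transversal meeting all blocks. The first $n-3$ coordinates of each
$\nu=\mu+\beta_S$ are at least $b+1$. By Lemma~\ref{lem:fork},
$\widehat\nu\in W\nu$ unless $S$ meets all fork blocks and $c\notin S$. In
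that case $\nu=(\dots,b,b+2,\mu^n)$, and
$\nu+\alpha_c=(\dots,b+1,b+1,\mu^n)$ satisfies the hypothesis of
Lemma~\ref{lem:tame}(ii). So $\widehat\nu\in W(\nu+\alpha_c)$.

If $b\ge\frac32$, adding or removing the block of $j_1=n-3$ changes neither
$\|\widehat\nu\|$ nor $s(\widehat\nu)$. The terms cancel in pairs, and
$a(\mu,\lambda)=0$. If $b=\frac12$, then $\{c\}$ is not a block. Any fourth
block then affects only the first $n-3$ coordinates and produces the same
cancellation.

In the remaining case $b=\frac12$ and \eqref{eq:defect} applies. Put
$t=k+2-\|\mu\|$. The two terms of \eqref{eq:defect} are $P(t)-P(t-1)$ and
$P(t-2)$ at $q=1$, so
\[
 a(\mu,\lambda)=P(t)-P(t-1)-P(t-2).
\]
This is nonnegative for $t\le0$. For $t\ge1$ it has the sign of
$(n-3)(t+n-4)-t(t-1)$, which is concave in $t$ and positive at $t=1$. Finally
$t\le j$, with equality for $\mu=\mu_0$.
\end{proof}

The largest admissible $k$ is asymptotic to $\frac{3+\sqrt5}2\,n$. Since this
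slope is irrational, no finite Boolean combination of rational linear
inequalities and congruences in $(n,k)$ describes the atomic weights on these
lines. The following problem remains open.

\begin{question}
What are the finite sets of Theorem~\ref{thm:ungraded} in types $\tE_6$,
$\tE_7$ and $\tE_8$? In type $\tD_n$, is the first coordinate of a
non-exceptional atomic weight bounded by a linear function of $n$?
\end{question}

\begin{thebibliography}{MPRA25}

\bibitem[Bro93]{Br}
B.~Broer.
Line bundles on the cotangent bundle of the flag variety.
\emph{Invent. Math.}, 113:1--20, 1993.

\bibitem[Bry89]{Bry}
R.~K. Brylinski.
Limits of weight spaces, Lusztig's $q$-analogs, and fiberings of adjoint
orbits.
\emph{J. Amer. Math. Soc.}, 2:517--533, 1989.

\bibitem[Dem76]{Dem}
M.~Demazure.
A very simple proof of Bott's theorem.
\emph{Invent. Math.}, 33:271--272, 1976.

\bibitem[Gel74]{Gel}
S.~S. Gelbart.
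A theory of Stiefel harmonics.
\emph{Trans. Amer. Math. Soc.}, 192:29--50, 1974.

\bibitem[HS26]{HS}
F.~de Mattos Chafik Hindi and W.~Sch\"utzer.
Atomic decompositions of Lie characters and the dominant weight poset, 2026.
arXiv:2609.08024.

\bibitem[Las91]{Las}
A.~Lascoux.
Cyclic permutations on words, tableaux and harmonic polynomials.
In \emph{Proceedings of the Hyderabad Conference on Algebraic Groups}, pages
323--347. Manoj Prakashan, 1991.

\bibitem[LL21]{LL}
C.~Lecouvey and C.~Lenart.
Atomic decomposition of characters and crystals.
\emph{Adv. Math.}, 376:107453, 2021.

\bibitem[LPP22]{LPP}
N.~Libedinsky, L.~Patimo, and D.~Plaza.
Pre-canonical bases on affine Hecke algebras.
\emph{Adv. Math.}, 399:108255, 2022.

\bibitem[Lus83]{Lus}
G.~Lusztig.
Singularities, character formulas, and a $q$-analog of weight multiplicities.
\emph{Ast\'erisque}, 101--102:208--229, 1983.

\bibitem[MPRA25]{MPRA}
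B.~Muniz, D.~Plaza, and C.~Rojas-And\'ias.
Atomic decomposition for an affine Weyl group of type $G_2$, 2025.
arXiv:2512.02559.

\bibitem[PS26]{PS}
D.~Plaza and Y.~Sagurie.
Positivity of pre-canonical bases for spherical Hecke algebras, 2026.
arXiv:2608.07703.

\bibitem[PT25]{PT}
L.~Patimo and J.~Torres.
Atoms and charge in type $C_2$.
\emph{Algebr. Comb.}, 8(2):521--574, 2025.

\bibitem[Shi01]{Shi}
M.~Shimozono.
Multi-atoms and monotonicity of generalized Kostka polynomials.
\emph{European J. Combin.}, 22(3):395--414, 2001.

\bibitem[Ste98]{Ste}
J.~R. Stembridge.
The partial order of dominant weights.
\emph{Adv. Math.}, 136(2):340--364, 1998.

\end{thebibliography}
\end{document}
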